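\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}[2]{\frac{\mathrm{d}#1}{\mathrm{d}#2}}
\newcommand{\rd}{\,\mathrm{d}}

\begin{document}

\title[Almost sure flocking of self-propelled agents]{Almost sure flocking of self-propelled agents\\ with weak long-range alignment}
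\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cucker--Smale model with unit speed, a continuous-time version of the noiseless Vicsek model. For decaying communication kernels, the known flocking theorems assume that the initial headings lie in a common hemisphere. We remove this assumption for weak kernels with a regular tail, a class which includes the Cucker--Smale kernel with the critical exponent. In every dimension $d\geq2$ we prove that almost every solution flocks if and only if the kernel $\phi$ is not integrable. For crowds released from a ball of explicit radius with arbitrary headings, ``weak'' means $\sup r\phi(r)<1/2$, whatever the number of agents. For unrestricted positions the bound depends on that number. We also describe the exceptional solutions. They split into flocks whose limiting headings form a critical point of the weighted sum of distances on the sphere.
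\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We are concerned with the emergence of a common direction in a crowd of self-propelled agents which initially has none. The crowd consists of $N\geq2$ agents with masses $m_i>0$, $\sum_i m_i=1$, and (position, heading) pairs $(x_i,v_i)\in\R^d\times\Sph$, $d\geq2$, which evolve by
\begin{equation}\label{e:main}
\left\{
\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\sum_{j=1}^N m_j\,\phi(|x_i-x_j|)\big(v_j-(v_i\cdot v_j)v_i\big).
\end{aligned}\right.
\end{equation}
Throughout, the communication kernel $\phi\in C^1([0,\infty))$ is non-negative and non-increasing, with $\phi(0)>0$. In the plane, with $v_i=(\cos\theta_i,\sin\theta_i)$, the second equation reads $\dot\theta_i=\sum_j m_j\phi(|x_i-x_j|)\sin(\theta_j-\theta_i)$. Thus \eqref{e:main} is a noiseless, continuous-time form of the Vicsek model \cite{V}. It is also the unit-speed counterpart \cite{HJK,CH} of the Cucker--Smale model \cite{CS}. A solution \emph{flocks} if
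\[
\sup_{t\geq0}|x_i(t)-x_j(t)|<\infty,\qquad \lim_{t\to\infty}|v_i(t)-v_j(t)|=0\qquad\text{for all } i,j.
\]

Without the constraint on the speed, every solution flocks as soon as the kernel has a \emph{fat tail} \cite{CS,HL},
\begin{equation}\label{e:fat}
\int_0^\infty\phi(r)\rd r=\infty.
\end{equation}
This cannot hold for \eqref{e:main}, since headings $v_i\in\{e,-e\}$ never change. The natural question is whether it holds for \emph{almost every} solution.

To our knowledge, all flocking results for \eqref{e:main} with a decaying kernel confine the initial headings to an open hemisphere, or to a smaller set. We refer to Ha, Jeong and Kang \cite{HJK} for the planar case, and to Choi and Ha \cite{CH} and Ha, Ko and Zhang \cite{HKZ} for general dimensions. The same is true when the constraint is replaced by Rayleigh friction, where Lear, Reynolds and Shvydkoy \cite{LRS} obtained fat-tail flocking for \emph{sectorial} solutions; see also \cite{NS}. Such data already single out a direction, and they are rare: $N$ independent uniform headings lie in a half-circle with probability $N2^{1-N}$.

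Almost global results are available when the weights do not depend on the positions. With fixed symmetric weights the headings follow a gradient flow. Markdahl, Thunberg and Gon\c{c}alves \cite{MTG} proved that this flow almost always reaches consensus on a connected graph if $d\geq3$. Their conclusion can fail for $d=2$, because of twisted states \cite{WSG}. In \eqref{e:main} the weights are driven by the headings, and they tend to zero as the crowd spreads. The gradient structure is lost, the total momentum is not conserved, and the kinetic energy is constant.

\subsection{Statement of main results}
We set
\[
k(r):=r\phi(r),\qquad \kappa:=\sup_{r\geq0}k(r),\qquad \Phi(r):=\int_0^r\phi(\rho)\rd\rho .
\]
The number $\kappa$ compares the strength of communication with the speed of the agents. We call $\phi$ \emph{regular} if either it is integrable, or it has a fat tail and, for some $C,\gamma>0$,
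\begin{equation}\label{e:reg}
|k'(r)|\leq C\phi(r)\Phi(r)^{-1-\gamma},\qquad r\geq1 .
\end{equation}
Regular kernels with finite $\kappa$ include the multiples of
\[
(1+r^2)^{-\be/2},\quad \be\geq1,\qquad\text{and}\qquad (1+r^2)^{-1/2}\log^{-a}(e+r),\quad a\geq0 .
\]
These have a fat tail for $\be=1$ and for $a\leq1$, respectively. Below, ``almost every'' refers to the natural measure on $(\R^d\times\Sph)^N$.

\begin{theorem}[{\bf Almost sure flocking}]\label{t:all}
For every $N$ there is $\kappa_N\in(0,\frac12)$, depending only on $N$, with the following property. Let $\phi$ be regular with $\kappa\leq\kappa_N$. Then almost every solution of \eqref{e:main} flocks if and only if \eqref{e:fat} holds. In that case the data which do not flock form a closed null set, and for all other data the headings converge exponentially fast to a common limit.
\end{theorem}

The dependence on $N$ is used only to treat widely spread initial positions. Consider the open set of configurations
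\[
\cU:=\Big\{(x,v):\ \text{there is } z\in\R^d \text{ with } (x_i-z)\cdot v_i>-\frac1{4\phi(0)}\ \text{ for all } i\Big\}.
\]
It contains every configuration whose headings lie in an open hemisphere. It also contains every configuration, with \emph{arbitrary} headings, whose positions lie in an open ball of radius $1/(4\phi(0))$.

\begin{theorem}[{\bf Crowds of any size}]\label{t:unif}
Let $\phi$ be regular with $\kappa<\frac12$, and let $N$ be arbitrary. Then almost every solution starting in $\cU$ flocks if and only if \eqref{e:fat} holds. In that case the exceptional set is closed in $\cU$, and outside it the convergence is exponential.
\end{theorem}

For example, let $\phi(r)=\lambda(1+r^2)^{-\be/2}$ with $0<\lambda<\frac12$. Draw the positions uniformly from a ball of radius $1/(4\lambda)$ and the headings uniformly from the sphere, all independently. For every $N$, the crowd flocks with probability one if $\be=1$, and with probability less than one if $\be>1$.

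Both theorems rest on a description of all solutions, including the exceptional ones.

\begin{theorem}[{\bf Resolution into flocks}]\label{t:res}
Let $\phi$ be regular. Assume either that $\kappa\leq\kappa_N$, or that $\kappa<\frac12$ and the solution starts in $\cU$. Then every heading $v_i(t)$ has a limit. Let $V_1^*,\dots,V_n^*$ be the distinct limits, let $\cC_\al$ be the set of agents with limit $V_\al^*$, and let $M_\al$ be its mass. If \eqref{e:fat} holds, then
\begin{equation}\label{e:inner}
|x_i-x_j|=O(1),\qquad |v_i-v_j|=O(t^{-2}),\qquad i,j\in\cC_\al,
\end{equation}
and $V^*$ is a critical point on $(\Sph)^n$ of the sum of distances
\begin{equation}\label{e:E}
\cE(V):=\sum_{\al<\be}M_\al M_\be|V_\al-V_\be| .
\end{equation}
\end{theorem}

\begin{remark}[{\bf Stronger kernels}]
Our results concern the borderline between fat and thin tails. They do not cover kernels with $\kappa\geq\frac12$, and in particular they do not cover the exponents $0<\be<1$. We know of no comparison principle between kernels, and we leave these cases open.
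\end{remark}

In section \ref{s:out} we show that the crowd becomes \emph{outgoing}: all agents eventually move away from one point. This takes the place of the hemisphere condition. In section \ref{s:flocks} we construct a Lyapunov function for outgoing crowds and deduce that they split into flocks. Section \ref{s:slow} treats the slow motion of these flocks, which turns out to be driven by \eqref{e:E}. In section \ref{s:unst} we show that any limit with two or more flocks is unstable, also in the plane, and that such limits attract only a null set. Integrable kernels are handled in the Appendix.

We write $x_{ij}=x_i-x_j$, and likewise for other vectors, and $\phi_{ij}=\phi(|x_{ij}|)$. Differential inequalities for maxima and minima are understood almost everywhere in time.

\section{From arbitrary to outgoing configurations}\label{s:out}

In order to treat sub-crowds, we consider $n$ agents with continuous weights $a_{ij}(t)\geq0$ and continuous forces $f_i(t)$,
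\begin{equation}\label{e:forced}
\dot x_i=v_i,\qquad \dot v_i=\sum_j a_{ij}\big(v_j-(v_i\cdot v_j)v_i\big)+f_i,\qquad |v_i|=1 .
\end{equation}
The second equation can be written as
\begin{equation}\label{e:lambda}
\dot v_i=-\sum_j a_{ij}v_{ij}+\lambda_iv_i+f_i,\qquad \lambda_i:=\frac12\sum_j a_{ij}|v_{ij}|^2 .
\end{equation}

\subsection{A minimum principle}
Fix $z\in\R^d$ and put $p_i=(x_i-z)\cdot v_i$ and $P=\min_ip_i$. We say that the agents are \emph{outgoing from $z$} if $P\geq0$.

\begin{lemma}\label{l:min}
Suppose that on a time interval, for all $i$,
\[
\sum_j a_{ij}\leq\bar a,\qquad \sum_ja_{ij}|x_{ij}|+|x_i-z||f_i|\leq\nu<1 .
\]
Then $\dot P\geq1-\nu+2\bar a\min\{P,0\}$. In particular, outgoing agents remain outgoing, and from then on $\dot P\geq1-\nu$.
\end{lemma}

\begin{proof}
Since $(x_i-z)\cdot v_j=p_j+x_{ij}\cdot v_j$, we have
\[
\dot p_i=1+\sum_ja_{ij}(p_j-p_i)+\lambda_ip_i+\sum_ja_{ij}\,x_{ij}\cdot v_j+(x_i-z)\cdot f_i .
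\]
At a minimizing index the first sum is non-negative. It remains to note that $0\leq\lambda_i\leq2\bar a$.
\end{proof}

\subsection{Dispersion by separation of scales}
Lemma \ref{l:min} gives nothing when $P$ is very negative. The next result handles that case, with constants which do not depend on $\bar a$.

\begin{proposition}\label{p:disp}
For every $n$ there are $L_n\geq1$ and $\ep_n\in(0,\frac1{10}]$ with the following property. Let $0<\ep\leq\ep_n$, $R>0$ and $T\geq L_nR$. Suppose that $n$ agents solve \eqref{e:forced} on $[0,T]$ with
\[
\sum_ja_{ij}|x_{ij}|\leq\ep,\qquad |f_i|\leq\frac\ep T,\qquad |x_i(0)|\leq R .
\]
Then $x_i(T)\cdot v_i(T)\geq(1-3\ep)(T-L_nR)$ for all $i$.
\end{proposition}

\begin{proof}
We have $|x_i|\leq2T$. Hence Lemma \ref{l:min} applies with $\nu=3\ep$ for $z=0$, and with $\nu=\frac12$ for any $|z|\leq2T$. It suffices to find a time $t\leq L_nR$ at which the agents are outgoing from $0$.

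If $n=1$, then $\lambda_1=0$ and $\dot p_1\geq\frac12$, so we may take $L_1=2$ and $\ep_1=\frac1{10}$. Assume the statement for fewer than $n$ agents, and put $L=\max_{n'<n}L_{n'}$. Define
\[
R_0=\frac12,\qquad R_{q+1}=\frac{(R_q/4)^3}{640L},\qquad h_*=\frac{R_{n^2}}4,\qquad L'=\frac8{h_*}+1 .
\]
Choose $\ep_n\leq\ep_{n-1}$ so small that $6\ep_n\leq h_*^2/128$ and $\ep_n+(1+L')\ep_n/h_*<1$.

\smallskip\noindent
{\bf Claim.} \emph{Suppose that at a time $t_0\leq T-L'\rho$ the agents lie in a closed ball of center $z$ and radius $\rho\leq R$. Then at some time in $[t_0,t_0+L'\rho]$ they are outgoing from $z$, or their diameter is at most $\rho/2$.}

\smallskip
We translate and rescale space and time so that $z=0$, $t_0=0$ and $\rho=1$. The bound on the weights is unchanged, and $|f_i|\leq\ep$. Suppose that neither alternative occurs on $[0,L']$. We construct times $0=t_0<t_1<\cdots$, stopping at the first one which exceeds $8/h_*$.

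Given $t_\ell$, choose $q<n^2$ such that none of the distances $|x_{ij}(t_\ell)|$ lies in $(R_{q+1},R_q]$. Put $h=R_q/4\in[h_*,\frac18]$ and $t_{\ell+1}=t_\ell+h$. Since $2R_{q+1}\leq R_q$, the relation $|x_{ij}(t_\ell)|\leq R_{q+1}$ is an equivalence relation. It has at least two classes, because the diameter exceeds $\frac12$.

During $[t_\ell,t_{\ell+1}]$, agents of different classes stay at least $2h$ apart. Each class therefore solves a system \eqref{e:forced} with forces bounded by $\ep/(2h)+\ep\leq\ep/h$. Let $i$ and $j$ belong to one class, and put $\xi=x_i(t_{\ell+1})-x_j(t_\ell)$. The induction hypothesis, with the origin placed at $x_j(t_\ell)$, gives
\[
\xi\cdot v_i(t_{\ell+1})\geq h-3\ep h-LR_{q+1}.
\]
Since $|\xi|\leq h+R_{q+1}$, it follows that
\begin{equation}\label{e:straight}
|\xi-hv_i(t_{\ell+1})|^2\leq5LhR_{q+1}+6\ep h^2\leq\frac{h^4}{64}.
\end{equation}

Call agent $i$ \emph{incoming} if $x_i\cdot v_i<0$. By assumption there are incoming agents at every time. Let $\varrho_\ell$ be the largest value of $|x_i(t_\ell)|$ among them, so that $\varrho_0\leq1$. Suppose that $\varrho_\ell\leq1$, and let $i$ be incoming at time $t_{\ell+1}$. Lemma \ref{l:min} applies to its class with $\nu=\ep+(1+L')\ep/h_*$. Hence some agent $j$ of that class was incoming at time $t_\ell$. By \eqref{e:straight}, with $x_i$ and $v_i$ evaluated at $t_{\ell+1}$,
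\[
\varrho_\ell\geq|x_i-\xi|\geq|x_i-hv_i|-\frac{h^2}8\geq\sqrt{|x_i|^2+h^2}-\frac{h^2}8 .
\]
In particular the square root is at most $2$, so it exceeds $|x_i|$ by at least $h^2/4$. Thus $\varrho_{\ell+1}\leq\varrho_\ell-h^2/8$. Summing, we get $\varrho_\ell\leq1-h_*t_\ell/8$, which is negative at the last time. This contradiction proves the Claim.

We apply the Claim with $\rho=R,R/2,R/4,\dots$. Each time the second alternative occurs, we move the center to the current position of the first agent. The total time used is at most $2L'R$. Let $\bar a$ be a bound for $\sum_ja_{ij}$ on $[0,T]$. If the first alternative has not occurred by the stage at which $2\bar a\rho\leq\frac14$, we stop. At that stage $P\geq-\rho$, and Lemma \ref{l:min} makes the agents outgoing within a further time $4\rho$.

In either case, by time $(2L'+4)R$ the agents are outgoing from a point $z$ with $|z|\leq(2L'+1)R$. After a further time $2|z|$ we have $(x_i-z)\cdot v_i\geq|z|$, so the agents are outgoing from $0$. We may take $L_n=6L'+6$.
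\end{proof}

We define $\kappa_N:=\ep_N$ and return to \eqref{e:main}, where $a_{ij}=m_j\phi_{ij}$ and $f_i=0$.

\begin{corollary}\label{c:out}
Under the assumptions of Theorem \ref{t:res}, $x_i\cdot v_i\geq(1-\kappa)t-C$ for all $i$ and all large $t$.
\end{corollary}

\begin{proof}
Lemma \ref{l:min} applies for every $z$, with $\nu=\kappa$ and $\bar a=\phi(0)$. If the solution starts in $\cU$, then for a suitable $z$ we have $\dot P\geq\frac12-\kappa>0$, so the agents become outgoing. If $\kappa\leq\kappa_N$, they do so by Proposition \ref{p:disp}. From then on $\dot P\geq1-\kappa$.
\end{proof}

\section{Self-similar expansion and formation of flocks}\label{s:flocks}

In this section and the next we fix a solution as in Theorem \ref{t:res}. Constants may depend on it, and $t$ is always large. We shift the origin of time so that $|x_i(t)|\leq t$; this does not affect the conclusions of the theorem.

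\subsection{A Lyapunov function}
As in $N$-body scattering theory \cite{DG}, we compare the velocity with $x/t$. Put
\[
s=\log t,\qquad y_i=\frac{x_i}t,\qquad w_i=v_i-y_i=\dd{y_i}s,\qquad b_i=1-y_i\cdot v_i=w_i\cdot v_i .
\]
From $|y_i|\leq1$ and Corollary \ref{c:out} we obtain
\begin{equation}\label{e:b}
\tfrac12|w_i|^2\leq b_i\leq\kappa+C/t .
\end{equation}
We also note that
\begin{equation}\label{e:BV}
\int_0^\infty|k'(r)|\rd r<\infty .
\end{equation}
For fat tails this follows from \eqref{e:reg}. For integrable kernels it follows from $|k'|\leq\phi-r\phi'$ and an integration by parts.

\begin{proposition}\label{p:lyap}
We have $w_i\to0$ for all $i$. Moreover, $I:=\frac t2\sum_{i,j}m_im_j\phi_{ij}|w_{ij}|^2$ satisfies $\int^\infty I\rd s<\infty$.
\end{proposition}

\begin{proof}
Let
\[
B=\sum_im_ib_i,\qquad U=\frac1{2t}\sum_{i,j}m_im_j\Psi(|x_{ij}|),\qquad \Psi(r)=\int_0^rk(\rho)\rd\rho .
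\]
Since $v_i\cdot\dot v_i=0$, we have $\dd{b_i}s=-b_i+t\,w_i\cdot\dot v_i$. We insert \eqref{e:lambda}, symmetrize, and write $v_{ij}=y_{ij}+w_{ij}$. This gives
\begin{equation}\label{e:dB}
\dd Bs=-B-I-\frac t2\sum_{i,j}m_im_j\phi_{ij}\,y_{ij}\cdot w_{ij}+\frac t2\sum_{i,j}m_im_j\phi_{ij}|v_{ij}|^2b_i .
\end{equation}
The third term is cancelled by the derivative of $U$:
\[
\dd Us=\frac t2\sum_{i,j}m_im_j\phi_{ij}\,y_{ij}\cdot w_{ij}+\mathcal R,\qquad
\mathcal R=\frac1{2t}\sum_{i,j}m_im_j\int_0^{|x_{ij}|}rk'(r)\rd r .
\]
Since $|x_{ij}|\leq2t$, Fubini's theorem and \eqref{e:BV} give $\int^\infty|\mathcal R|\rd s<\infty$.

The last term of \eqref{e:dB} comes from self-propulsion. We use $|v_{ij}|^2\leq2|y_{ij}|^2+2|w_{ij}|^2$ and $t\phi_{ij}|y_{ij}|^2=k(|x_{ij}|)|y_{ij}|\leq2\kappa$ to bound it by
\[
2\kappa B+2\big(\max_ib_i\big)I .
\]
By \eqref{e:b} and $\kappa<\frac12$, there is $c>0$ such that
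\[
\dd{}s(B+U)\leq-c(B+I)+|\mathcal R| .
\]
As $B,U\geq0$, the sum $B+U$ converges and $\int^\infty(B+I)\rd s<\infty$. Finally, $\dd Us$ is bounded. Hence $B$ is uniformly continuous in $s$, and so $B\to0$. By \eqref{e:b}, $w_i\to0$.
\end{proof}

\subsection{Formation of flocks}
From here until the end of section \ref{s:unst} we assume \eqref{e:fat}. Put
\[
K=k(t),\qquad \tau=\Phi(t),\qquad \eta=\tau^{-1-\gamma},\qquad\text{so that}\qquad \mathrm d\tau=\phi(t)\rd t=K\rd s .
\]
The slow time $\tau$ tends to infinity. We have $rk'/k=k'/\phi$ and $|\Phi(r)-\Phi(t)|\leq\kappa|\log(r/t)|$. Therefore \eqref{e:reg} implies, uniformly for $r/t$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{e:tail}
\frac{\phi(r)}{\phi(t)}=\frac tr\big(1+O(\eta)\big),\qquad \frac{r\phi'(r)}{\phi(r)}=-1+O(\eta),\qquad \dd Ks=O(\eta K).
\end{equation}
In particular $K\geq t^{-1/2}$. Since $\tau=O(\log t)$, we also have
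\begin{equation}\label{e:small}
t^{-1}=O(\eta),\qquad t^{-2}=O\big(\eta\,\phi(t)\big).
\end{equation}

For a set of agents $\cC$ of mass $M$, we denote its diameters and the force exerted on it by
\[
D=\max_{i,j\in\cC}|x_{ij}|,\qquad A=\max_{i,j\in\cC}|v_{ij}|,\qquad f_i=\sum_{l\notin\cC}m_l\phi_{il}\big(v_l-(v_i\cdot v_l)v_i\big).
\]
The following is a forced version of the usual diameter estimate; compare \cite{CH,ST}.

\begin{lemma}\label{l:diam}
As long as $A\leq1$, we have $\dot D\leq A$ and $\dot A\leq-\frac M2\phi(D)A+\max_{i,j\in\cC}|f_{ij}|$.
\end{lemma}

\begin{proof}
The first inequality is clear. Write $c_{ij}=v_i\cdot v_j$, and let the pair $i,j$ realize $A$. Then $c_{ij}=1-A^2/2\geq\frac12$ is the smallest scalar product in $\cC$. We compute
\[
\frac12\dd{}t|v_{ij}|^2=-\sum_{l\in\cC}m_l\big[\phi_{il}(c_{jl}-c_{il}c_{ij})+\phi_{jl}(c_{il}-c_{jl}c_{ij})\big]+v_{ij}\cdot f_{ij}.
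\]
Both round brackets are non-negative, and their sum is $(c_{il}+c_{jl})(1-c_{ij})\geq A^2/2$. We conclude by bounding the kernels from below by $\phi(D)$.
\end{proof}

For the whole crowd there is no force. If $A<1$ at some time, then the functional $A+\frac12\Phi(D)$ of Ha and Liu \cite{HL} is non-increasing from then on. Hence $D$ is bounded and $A$ decays exponentially, and so does $|\dot v_i|\leq\phi(0)A$. Thus, for any solution of \eqref{e:main},
\begin{equation}\label{e:crit}
\text{flocking occurs}\iff\max_{i,j}|v_{ij}(t)|<1\ \text{ for some } t .
\end{equation}
In particular, flocking is an open condition on the data, and it is always exponential.

\begin{proposition}\label{p:split}
There is a partition of the crowd into sets $\cC_1,\dots,\cC_n$ such that \eqref{e:inner} holds, and such that $\liminf|y_{ij}|>0$ whenever $i$ and $j$ lie in different sets.
\end{proposition}

\begin{proof}
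Call a set of agents \emph{tight} if $\liminf D(t)/t=0$. Singletons are tight. Let $\cC$ be a tight set which is maximal under inclusion. By maximality there is $\delta>0$ such that, for large $t$,
\[
D\leq\delta t\quad\Longrightarrow\quad|x_{il}|\geq\delta t\quad\text{for all } i\in\cC,\ l\notin\cC .
\]
At such times \eqref{e:tail} gives $|f_{ij}|\leq C_1\phi(t)(A+D/t)$ for $i,j\in\cC$. Again by \eqref{e:tail}, we can fix $0<\sigma\leq\min\{\delta,1\}$ such that $\frac M4\phi(\sigma t)\geq3C_1\phi(t)$ for large $t$. In the region
\begin{equation}\label{e:trap}
D<\sigma t,\qquad A<\sigma/2,
\end{equation}
Lemma \ref{l:diam} then yields
\begin{equation}\label{e:A}
\dot A\leq-\frac M4\phi(D)A-2C_1\phi(t)A+C_1\phi(t)\frac Dt .
\end{equation}
The solution cannot leave \eqref{e:trap}. Indeed, $D-\sigma t$ decreases there, and the right-hand side of \eqref{e:A} is negative when $A$ is close to $\sigma/2$. The solution does lie in \eqref{e:trap} at some arbitrarily late times, because $\cC$ is tight and $A\leq D/t+2\max_i|w_i|$. Hence \eqref{e:A} holds for all large $t$.

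We add a term to the Ha--Liu functional in order to absorb the force. Since $\phi'(t)\leq-\phi(t)/(2t)$, inequality \eqref{e:A} gives
\[
\dd{}t\Big(A+\frac M4\Phi(D)+2C_1\phi(t)D\Big)\leq0 .
\]
By \eqref{e:fat}, $D$ is bounded. Now \eqref{e:A} gives $\dot A\leq-cA+Ct^{-2}$, and so $A=O(t^{-2})$.

Thus every maximal tight set has bounded diameter. If two of them contain agents $i$ and $j$, possibly equal, with $\liminf|y_{ij}|=0$, then their union is tight, and they coincide. So the maximal tight sets form the required partition.
\end{proof}

\section{Slow dynamics of the flocks}\label{s:slow}

If $n=1$, the solution flocks by \eqref{e:crit}. Assume that $n\geq2$. We replace each flock by a single weighted agent. This is the up-scaling of Shvydkoy and Tadmor \cite{ST}, who study a model in which separated flocks communicate through their averages. Here Proposition \ref{p:split} controls the error of the replacement.

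\subsection{The up-scaled system}
Let $\bar x_\al$ and $\bar v_\al$ be the mass-weighted averages of $x_i$ and $v_i$ over $\cC_\al$. For a fixed large $t_1$, define
\[
V_\al=\frac{\bar v_\al}{|\bar v_\al|},\qquad Y_\al=\frac1t\int_{t_1}^tV_\al(t')\rd t',\qquad W_\al=V_\al-Y_\al .
\]
By \eqref{e:inner}, $v_i=V_\al+O(t^{-2})$ and $x_i=tY_\al+O(1)$ for $i\in\cC_\al$. Hence $W_\al\to0$, and $|Y_{\al\be}|$ and $|V_{\al\be}|$ are bounded away from zero for $\al\neq\be$. Clearly $|Y_\al|\leq1$.

When we average \eqref{e:lambda} over $\cC_\al$, the linear internal terms cancel:
\begin{equation}\label{e:mean}
M_\al\dot{\bar v}_\al=\sum_{i\in\cC_\al}m_if_i+\frac12\sum_{i,j\in\cC_\al}m_im_j\phi_{ij}|v_{ij}|^2v_i .
\end{equation}
The last sum is $O(t^{-4})$. Using \eqref{e:tail} and \eqref{e:small} we arrive at
\begin{equation}\label{e:up}
\dd Ys=W,\qquad \dd Vs=K\big(F(Y,V)+e\big),\qquad F_\al(Y,V):=\sum_{\be\neq\al}M_\be\frac{V_\be-(V_\al\cdot V_\be)V_\al}{|Y_{\al\be}|},
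\end{equation}
where $e=O(\eta)$. We equip $(\R^d)^n$ with the scalar product $\langle a,a'\rangle=\sum_\al M_\al\,a_\al\cdot a'_\al$ and its norm $\|\cdot\|$. The gradient of \eqref{e:E} on $(\Sph)^n$ is then
\[
G(V)=-F(V,V).
\]

\subsection{Convergence of the headings}
We use the {\L}ojasiewicz inequality \cite{L}: if $f$ is real analytic near $p$, then $|f-f(p)|^\theta\leq C|\nabla f|$ near $p$, for some $C$ and some $\theta\in[\frac12,1)$. Its use with a corrected energy is due to Haraux and Jendoubi \cite{HJ}; see \cite{CJ} for decaying perturbations.

\begin{proposition}\label{p:conv}
$V(t)$ converges to a critical point of $\cE$ with distinct components.
\end{proposition}

\begin{proof}
Let $b=\sum_\al M_\al\,W_\al\cdot V_\al$, and note that $W_\al\cdot V_\al\geq\frac12|W_\al|^2$. The computation \eqref{e:dB}, applied to \eqref{e:up}, gives
\[
\dd bs+K\dd{}s\cE(Y)=-b+\frac K2\sum_{\al\neq\be}M_\al M_\be\frac{|V_{\al\be}|^2\,W_\al\cdot V_\al-|W_{\al\be}|^2}{|Y_{\al\be}|}+K\langle W,e\rangle .
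\]
Here $K<\frac12$ and $|V_{\al\be}|^2/|Y_{\al\be}|\leq2+o(1)$. So the right-hand side is at most $-b/3+CK\eta\|W\|$. We divide by $K$, and use \eqref{e:tail} and Young's inequality:
\[
\dd{}s\Big(\cE(Y)+\frac bK\Big)\leq-\frac b{4K}+CK\eta^2 .
\]
Next, write $G=G(V)$. We have $\dd Vs=K\big(-G+O(\|W\|+\eta)\big)$ and $\dd Ws=-W+\dd Vs$. Hence
\[
\dd{}s\langle G,W\rangle\leq-\frac K2\|G\|^2+C\frac bK+CK\eta^2 .
\]
For a small fixed $\delta>0$, put
\[
\Lambda=\cE(Y)+\frac bK+\delta\langle G,W\rangle,\qquad g=\Big(\|G\|^2+\frac b{K^2}\Big)^{1/2}.
\]
The last two inequalities give $\dd\Lambda\tau\leq-cg^2+C_2\eta^2$.

The Euclidean gradient of $\cE$ at $V$ differs from $G$ by bounded multiples of the normals $V_\al$. By Taylor's formula, $\cE(Y)-\cE(V)=O(\|G\|\|W\|+b)$. Therefore
\begin{equation}\label{e:close}
|\Lambda-\cE(V)|\leq Cg^2 .
\end{equation}
Since $\Lambda$ is bounded below and $\eta^2$ is integrable in $\tau$, $\Lambda$ has a limit $E_\infty$. The function
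\[
J=\Lambda-E_\infty+\frac{C_2+1}{1+2\gamma}\,\tau^{-1-2\gamma}
\]
tends to zero and satisfies $\dd J\tau\leq-c(g+\eta)^2$. In particular, $J>0$.

The curve $V(t)$ stays in a compact set of configurations with distinct components, near which $\cE$ is analytic. We cover the level $\{\cE=E_\infty\}$ in this set by finitely many {\L}ojasiewicz neighborhoods. This gives $\delta_0\in(0,1)$ and $\theta\in[\frac12,1)$ such that, along the solution,
\[
|\cE(V)-E_\infty|\leq\delta_0\quad\Longrightarrow\quad|\cE(V)-E_\infty|^\theta\leq C\|G\| .
\]
We increase $\theta<1$, if necessary, so that $\theta(1+2\gamma)\geq1+\gamma$. We claim that $J^\theta\leq C(g+\eta)$ for large $\tau$. If $g\leq1$ and $|\cE(V)-E_\infty|\leq\delta_0$, this follows from \eqref{e:close}. Otherwise $g$ is bounded away from zero, by \eqref{e:close} and $\Lambda\to E_\infty$, and the claim is trivial. Hence
\[
-\dd{}\tau J^{1-\theta}\geq c(g+\eta),\qquad\text{and so}\qquad\int^\infty(g+\eta)\rd\tau<\infty .
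\]
Since $\|\dd V\tau\|\leq C(g+\eta)$, the curve $V$ converges. Its limit is a critical point, because $\liminf g=0$.
\end{proof}

Propositions \ref{p:split} and \ref{p:conv} prove Theorem \ref{t:res} for fat tails.

\section{Instability of multi-flocks}\label{s:unst}

We now show that the solutions with $n\geq2$ form a null set. Fix a partition into $n\geq2$ sets and a critical point $V^*$ of $\cE$ with distinct components.

\subsection{An unstable direction}
We move all headings by one conformal map of the sphere, and average over its direction. The corresponding infinitesimal variations are those used in \cite{MTG} for fixed weights and $d\geq3$. For the energy \eqref{e:E} they also work when $d=2$.

\begin{lemma}\label{l:saddle}
The Hessian of $\cE$ on $(\Sph)^n$ at $V^*$ has a negative eigenvalue.
\end{lemma}

\begin{proof}
For $|z|<1$, the M\"obius map $\Theta_z(v)=(1-|z|^2)\frac{v-z}{|v-z|^2}-z$ preserves $\Sph$, and $\Theta_0$ is the identity there. The distance formula for inversions gives
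\[
\cE(\Theta_zV^*)=\sum_{\al<\be}M_\al M_\be|V^*_{\al\be}|\,\frac{1-|z|^2}{|V^*_\al-z|\,|V^*_\be-z|}.
\]
The quadratic part of the last fraction at $z=0$ is
\[
-2|z|^2+\tfrac32(z\cdot V_\al^*)^2+\tfrac32(z\cdot V_\be^*)^2+(z\cdot V_\al^*)(z\cdot V_\be^*).
\]
Its Laplacian equals $2(3-2d+V_\al^*\cdot V_\be^*)$, which is negative because $d\geq2$ and $V_\al^*\neq V^*_\be$. So $\cE$ has a negative second derivative along some curve through $V^*$. At a critical point, this derivative is a value of the Hessian form.
\end{proof}

Let $\cT\subset(\R^d)^n$ be the tangent space at $V^*$, and let $\Pi$ be the orthogonal projection onto it. With derivatives taken at $(V^*,V^*)$, put
\[
\sH=\Pi(\partial_YF+\partial_VF)|_\cT,\qquad \sQ=\partial_YF:(\R^d)^n\to\cT .
\]
The operator $\sH$ is minus the Hessian of $\cE$, so it is symmetric and has a positive eigenvalue. The restriction of $\sQ$ to $\cT$ is symmetric as well, since
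\[
\langle\sQ w,a\rangle=\sum_{\al<\be}M_\al M_\be\frac{(V^*_{\al\be}\cdot w_{\al\be})(V^*_{\al\be}\cdot a_{\al\be})}{|V^*_{\al\be}|^3},\qquad a\in\cT .
\]
By \eqref{e:BV}, $K$ has a limit $K_\infty\geq0$. We define a variable $u$ and an operator $\sL$ according to two cases:
\[
\begin{aligned}
K_\infty=0:&\qquad u=a\in\cT, &&\sL u=\sH a;\\
K_\infty>0:&\qquad u=(a,w)\in\cT\times(\R^d)^n,\quad &&\sL u=\big(\sH a-\sQ w,\ \sH a-\sQ w-w/K_\infty\big).
\end{aligned}
\]
In both cases $\sL$ has a positive eigenvalue. To see this in the second case, put $\vartheta(\mu)=\mu K_\infty/(1+\mu K_\infty)$. The largest eigenvalue of $\sH-\vartheta(\mu)\sQ$ on $\cT$ is a bounded continuous function of $\mu\geq0$, and it is positive at $\mu=0$. So it equals $\mu$ for some $\mu>0$. If $a$ is a corresponding eigenvector, then $u=(a,\vartheta(\mu)a)$ satisfies $\sL u=\mu u$.

We split $u=u_++u_0$, where $u_+$ is the spectral component for the eigenvalues of $\sL$ with positive real part. There are scalar products on the two subspaces, and numbers $0<\mu_0<\mu_+$, such that
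\begin{equation}\label{e:gap}
(\sL u_+,u_+)\geq\mu_+|u_+|^2,\qquad(\sL u_0,u_0)\leq\mu_0|u_0|^2 .
\end{equation}

\subsection{The exceptional set}
For $\ep,R,T>0$, let $\cS(V^*,\ep,R,T)$ be the closed set of configurations at time $T$ whose solutions satisfy, for all $t\geq T$, all $\al$ and all $i,j\in\cC_\al$,
\[
|x_{ij}|\leq R,\qquad|v_{ij}|\leq Rt^{-2},\qquad|v_i-V^*_\al|+|x_i/t-V^*_\al|\leq\ep .
\]

\begin{proposition}\label{p:null}
There is $\ep=\ep(V^*)>0$ such that $\cS(V^*,\ep,R,T)$ is a null set for every $R$ and all sufficiently large $T$.
\end{proposition}

\begin{proof}
We use an invariant cone, as in the proof of the center-stable manifold theorem. Constants denoted by $C$ or implied by $O(\cdot)$ do not depend on $\ep$, $R$ or $T$, while $c_R$ and $C_R$ may depend on $R$. We first choose $\ep$ small, and then $T$ large depending on $\ep$ and $R$.

\smallskip\noindent
\emph{Step 1: equations for the difference.} Take two solutions which lie in $\cS$ at time $T$, and let $\Delta$ denote their difference. For $i\in\cC_\al$ define
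\[
a=\Pi\Delta\bar v,\qquad w=a-\frac{\Delta\bar x}t,\qquad\omega_i=\Delta(v_i-\bar v_\al),\qquad\chi_i=\frac{\Delta(x_i-\bar x_\al)}t .
\]
Put $Z=\|a\|+\|w\|+\|\omega\|+\|\chi\|$, where the last two norms carry the weights $m_i$. The difference of two unit vectors is orthogonal to their sum, so $|\Delta v_i\cdot V_\al^*|\leq\ep|\Delta v_i|$. For small $\ep$ it follows that
\[
\|\Delta\bar v-a\|\leq C\ep Z,\qquad|\Delta v_i|+|\Delta x_i|/t\leq CZ .
\]

By \eqref{e:tail}, the function $y\mapsto\phi(t|y|)/\phi(t)$ converges to $1/|y|$ in $C^1$, locally on $y\neq0$. We may therefore linearize the first sum in \eqref{e:mean} at the point $x_i/t=v_i=V^*_\al$, with an error $O(\ep\phi(t)Z)$. The coefficients of the linear part depend only on the flocks to which the two agents belong. After summation it involves only the averages $\Delta\bar v$ and $\Delta\bar x/t=a-w$. The difference of the second sum in \eqref{e:mean} is at most $C_Rt^{-2}Z$, which is $o(\phi(t))Z$ by \eqref{e:small}. Hence
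\begin{equation}\label{e:macro}
\dd a\tau=\sH a-\sQ w+O(\ep Z),\qquad\dd ws=-w+\dd as+O(\ep Z).
\end{equation}

Within a flock, \eqref{e:lambda} gives
\[
\Big|\dot\omega_i+\sum_{j\in\cC_\al}m_j\phi_{ij}\omega_{ij}\Big|\leq\frac{C_RZ}t,
\]
where $\phi_{ij}$ is evaluated on the first solution. Indeed, $|\Delta\phi_{ij}||v_{ij}|\leq C_R\,tZ\cdot t^{-2}$ and $|\Delta f_i|\leq C\phi(t)Z$, and the terms quadratic in $v_{ij}$ contribute at most $C_Rt^{-2}Z$. Now $\phi_{ij}\geq\phi(R)>0$, and $\omega$ has mean zero on each flock. Therefore
\begin{equation}\label{e:micro}
\dd{}t\|\omega\|\leq-c_R\|\omega\|+\frac{C_RZ}t,\qquad\dd\chi s=\omega-\chi .
\end{equation}

\smallskip\noindent
\emph{Step 2: an invariant cone.} Consider the conditions
\begin{equation}\label{e:cone}
|u_0|<|u_+|,\qquad\|\omega\|<|u_+|,\qquad\|\chi\|<2|u_+|,\qquad\text{and, if } K_\infty=0,\quad\|w\|<\sqrt\ep\,|u_+| .
\end{equation}
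As long as they hold, even non-strictly, we have $Z\leq C|u_+|$. In both cases \eqref{e:macro} then reads $\dd u\tau=\sL u+O(\sqrt\ep\,|u_+|)$. By \eqref{e:gap},
\[
\dd{}\tau|u_+|\geq(\mu_+-C\sqrt\ep)|u_+|,\qquad\dd{}\tau|u_0|\leq\mu_0|u_0|+C\sqrt\ep\,|u_+| .
\]
For small $\ep$, $|u_+|$ increases, and the first condition in \eqref{e:cone} cannot be the first to fail.

If the second or the third condition becomes an equality, its left-hand side is strictly decreasing, by \eqref{e:micro} and because $T$ is large. The same is true of the fourth condition. Indeed, if $K_\infty=0$ we may assume that $K\leq\ep$, and then \eqref{e:macro} gives $\dd{}s\|w\|\leq-\|w\|+C\ep|u_+|$.

Thus, if \eqref{e:cone} holds at time $T$, it holds for all later times, and $|u_+|$ grows exponentially in $\tau$. This is impossible, since $u$ is bounded and $\tau\to\infty$.

\smallskip\noindent
\emph{Step 3: conclusion.} At time $T$, the conditions \eqref{e:cone} define a fixed open cone $\Gamma$ of vectors $(\Delta x,\Delta v)\in\R^{2dN}$. We have shown that no two points of $\cS$ differ by an element of $\Gamma$.

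On the other hand, at every point $(x,v)\in\cS$, the cone $\Gamma$ contains a vector tangent to $(\R^d\times\Sph)^N$. To construct it, take $u=u_+\neq0$ with components $a$ and $w$, where $w:=0$ if $K_\infty=0$. For $i\in\cC_\al$ let
\[
\Delta x_i=T(a_\al-w_\al),\qquad\Delta v_i=a_\al-(a_\al\cdot v_i)v_i .
\]
Since $\Delta v_i=a_\al+O(\ep|u_+|)$, this vector satisfies \eqref{e:cone} for small $\ep$. Hence no point of $\cS$ is a point of density of $\cS$. By the Lebesgue density theorem, $\cS$ is a null set.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:all} and \ref{t:unif}]
Assume \eqref{e:fat}. For each of the finitely many partitions with $n\geq2$, cover the critical points with distinct components by countably many of the neighborhoods
\[
\{V:\ |V_\al-V_\al^*|<\ep(V^*)/4\ \text{ for all }\al\}.
\]
Consider a solution which does not flock, and which starts in $\cU$ in the case of Theorem \ref{t:unif}. By Theorem \ref{t:res}, its limiting headings lie in one of these neighborhoods. So for some integer $R$ and all large integers $T$, its state at time $T$ belongs to $\cS(V^*,\ep(V^*),R,T)$.

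The flow of \eqref{e:main} is locally bi-Lipschitz, and so it preserves null sets. By Proposition \ref{p:null}, the data of these solutions lie in a countable union of null sets. Closedness and the exponential rate were noted after \eqref{e:crit}. The necessity of \eqref{e:fat} is Proposition \ref{p:thin} below.
\end{proof}

\section{Appendix. Integrable kernels}

Here we assume that $\int_0^\infty\phi(r)\rd r<\infty$. It is known that flocking can then fail \cite{CHHJK,HKZ}. We include a short proof of the form we need.

\begin{proposition}\label{p:thin}
There is a non-empty open subset of $\cU$ on which no solution flocks.
\end{proposition}

\begin{proof}
Place all agents at the origin, with $v_1=e$ and $v_j=-e$ for $j\geq2$. This configuration lies in $\cU$, and its headings stay constant. Choose $T>0$ with $\int_T^\infty\phi<\frac14$, and put
\[
q=\min\{e\cdot v_1,\,-e\cdot v_2,\,\dots,\,-e\cdot v_N\}.
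\]
For all nearby data, $q(T)>\frac34$ and $e\cdot x_{1j}(T)>T$ for $j\geq2$. As long as $q\geq\frac12$ after time $T$, we have $|x_{1j}|\geq t$. At an index realizing $q$, the interactions among the agents $j\geq2$ contribute non-negatively to $\dot q$. Hence $\dot q\geq-\phi(t)$, and so $q>\frac12$ for all $t\geq T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:res} for integrable kernels]
We use the notation of Proposition \ref{p:lyap}. Since $\phi$ is non-increasing, $r^2\phi(r)\leq2\Psi(r)$. Therefore
\[
\sum_im_i\lambda_i\leq\sum_{i,j}m_im_j\phi_{ij}\big(|w_{ij}|^2+|y_{ij}|^2\big)\leq\frac{2I}t+\frac{2\Psi(2t)}{t^2}.
\]
The right-hand side is integrable in $t$, by Proposition \ref{p:lyap} and Fubini's theorem.

If $h$ is a smooth function which is convex on the closed unit ball, then \eqref{e:lambda} and symmetrization give
\[
\dd{}t\sum_im_ih(v_i)\leq C\sum_im_i\lambda_i .
\]
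Hence $\sum_im_ih(v_i)$ converges. Every polynomial is a difference of two such functions, so the measures $\sum_im_i\delta_{v_i(t)}$ converge weakly. Their limit is supported on at most $N$ points. The set of limit points of each $v_i(t)$ is connected and lies in this support, so it is a single point.
\end{proof}

\end{document}
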